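\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{topic}[1]{\refstepcounter{theorem}\par\vspace{2ex}\noindent
                          {\bf\thetheorem.\ #1}}{\par\vspace{2ex}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remarkNoNumber}{Remark}

\numberwithin{equation}{section}

\newcommand{\PA}{{\sf PA}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cq}{\mathfrak{q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Sep}{Sep}

\begin{document}
\title{On the Small Index Property in Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

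\begin{abstract}
Every countable recursively saturated model of Peano arithmetic is proved
to have the small index property. This removes the hypothesis of arithmetic
saturation from Lascar's theorem of 1994. Moreover, every homomorphism from
the automorphism group of such a model to a separable topological group is
continuous, and every proper normal subgroup has index $2^{\aleph_0}$.
\end{abstract}

\maketitle

\section{Introduction: Recursive Saturation is Enough}

Throughout the paper $M$ is a countable recursively saturated model of Peano
arithmetic $\PA$, and
\begin{displaymath}
G=\Aut(M).
\end{displaymath}
This is a Polish group in which the stabilizers $G_a$, $a\in M$, form a base
of neighbourhoods of the identity. One says that $M$ has the {\em small index
property} if all subgroups of $G$ of index less than $2^{\aleph_0}$ are open.

Daniel Lascar~\cite{l} proved the small index property under the assumption
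that $M$ is {\em arithmetically} saturated, i.e., that the standard system
of $M$ is closed under the Turing jump. Every completion of $\PA$ has
countable recursively saturated models which violate this assumption. For
those models the problem has, as far as we know, remained open;
see~\cite[Chapter~9]{ks2} for the background. The closest result is the
recent one of Saeideh Bahrami~\cite{b}, who carried Lascar's method over to
the subgroup of $G$ fixing a strong cut pointwise. We prove the small index
property for the whole of $G$, with no additional assumption on $M$
(Theorem~\ref{th:main}).

One step of our proof resembles the argument by which Ji\v{r}\'{\i} Ad\'{a}mek, Stefan
Milius and Ji\v{r}\'{\i} Velebil~\cite{amv} showed that all endofunctors of
the category of classes are set-based. There a bound on size alone forces
small supports, because an almost disjoint family has too many members for
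the functor to tell them apart. The small index property is a statement of
the same kind: whenever $G$ acts on a set of size less than $2^{\aleph_0}$,
every point is supported by an element of $M$. In Section~\ref{sec:count}
we give a similar argument for infinite products of groups. The remaining sections
show that there are enough homomorphisms from such a product to $G$. This is
where one would expect to need the Turing jump, and Section~\ref{sec:sep}
shows how to avoid it.

By a {\em model} we mean a model of the complete theory of $M$. Formulas of
the language of $\PA$ are called {\em arithmetical}. Unless another language
is indicated, types and definable sets refer to arithmetical formulas, and
parameters are allowed. We write $(x)_n$ for the $n$-th term of the sequence
coded by $x$. Since $\PA$ has definable Skolem functions, every subset of a
model generates an elementary submodel, its Skolem hull. Groups act on
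structures from the left and by automorphisms.

\section{Almost All Commutators are Caught}
\label{sec:count}

The proof in~\cite[Section~2]{amv}, which builds on ideas of V\'{a}clav
Koubek, first finds by counting two members of an almost disjoint family that
behave alike, and then passes to their intersection. We do the same, with a
commutator in place of the pullback. Almost disjoint families and commutators
were first applied to subgroups of small index in the case of symmetric
groups; see John Dixon, Peter Neumann and Simon Thomas~\cite{dnt}.

\begin{definition}
A chain $W_0\subseteq W_1\subseteq\cdots$ of subsets of $G$, each closed
under inverses, is called {\em large} if $G$ is covered by fewer than
$2^{\aleph_0}$ sets of the form $gW_n$.
\end{definition}

For example, a subgroup of index less than $2^{\aleph_0}$ yields a constant
large chain.

Given a group $K$, an element $\alpha\in K$ and a set $S\subseteq\omega$, we
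denote by $\alpha_S\in K^\omega$ the sequence with value $\alpha$ on $S$ and
value $1$ elsewhere. The {\em support} of $x\in K^\omega$ is the set of all
$j$ with $x(j)\neq 1$.

\begin{proposition}
\label{prop:count}
Let $(W_n)$ be a large chain, $\rho:K^\omega\to G$ a homomorphism and
$\kappa=[\alpha,\beta]$ a commutator in $K$. Then
\begin{displaymath}
\rho(\kappa_{\{j\}})\in W_j^8
\quad\mbox{for all but finitely many $j$.}
\end{displaymath}
\end{proposition}
\begin{proof}
(1) Let $A\subseteq\omega$ be infinite. Call $j\in A$ {\em good for
$(A,\alpha)$} if there is $x\in K^\omega$ with support contained in
$A\cap[j,\infty)$ such that $x(j)=\alpha$ and $\rho(x)\in W_j^2$. We claim
that all but finitely many $j\in A$ are good.

Suppose that the set $A'$ of exceptions is infinite. Fix a cover witnessing
largeness. For every $S\subseteq A'$ choose a member $gW_n$ of the cover
containing $\rho(\alpha_S)$, and label $S$ by $(g,n,S\cap[0,n))$. There are
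fewer than $2^{\aleph_0}$ labels, so two distinct sets $S$, $S'$ have the
same one. The least element $j$ of their symmetric difference satisfies
$j\geq n$, and we can assume $j\in S$. The sequence
$x=\alpha_{S'}^{-1}\alpha_S$ has $\rho(x)\in W_n^2\subseteq W_j^2$, and it
shows that $j\in A'$ is good, a contradiction. The same argument applies
to $\beta$.

(2) Suppose that $I=\{j\mid\rho(\kappa_{\{j\}})\notin W_j^8\}$ is infinite.
Identify $I$ with the full binary tree by listing the nodes level by level.
The branches form an almost disjoint family of $2^{\aleph_0}$ subsets of $I$.
For every branch $A$ choose, by~(1), a number $n(A)$ such that all
$j\geq n(A)$ in $A$ are good for both $(A,\alpha)$ and $(A,\beta)$.

Infinitely many branches have the same value $n(A)=n$. Hence two distinct
ones among them, $A$ and $B$, have a common node $\geq n$. Let $j$ be the
largest element of the finite set $A\cap B$. Choose $x$ witnessing that $j$
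is good for $(A,\alpha)$, and $y$ witnessing that it is good for $(B,\beta)$.
The supports of $x$ and $y$ have no common point other than $j$. Thus
$[x,y]=\kappa_{\{j\}}$, and $\rho(\kappa_{\{j\}})\in W_j^8$. This contradicts
$j\in I$.
\end{proof}

\section{All Actions Can Be Separated}
\label{sec:sep}

Lascar's proof works with existentially closed tuples of automorphisms of
small submodels. To build them one has to decide infinitely many questions of
consistency, and this is what the jump is used for. We isolate a consequence
of existential closedness which can be secured by a recursive set of axioms.
The model $M$ itself plays no role in this section and the next one.

\begin{topic}{Existential Formulas.}
Let $\sigma$ be an action of a group $\Lambda$ on a model $N$. We consider
$(N,\sigma)$ as a structure with a unary function symbol $\sigma(\gamma)$ for
every $\gamma\in\Lambda$. Take an arithmetical formula of any complexity,
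with parameters in $N$, substitute terms $\sigma(\gamma)x$ for its free
variables, and put a block of existential quantifiers in front. The formulas
so obtained are called {\em existential}. Up to equivalence, they are closed
under conjunction and existential quantification.

The subsets of $N$ defined by existential formulas are called
{\em $\sigma$-sets}. They are closed under finite intersections and under
images by the maps $\sigma(\gamma)$. Since automorphisms commute with the
coding of tuples, every $\sigma$-set has the form
\begin{equation}
\label{eq:normal}
\{(x)_0\mid N\models\varphi(\sigma(\gamma_1)x,\dots,\sigma(\gamma_k)x,w)\}
\end{equation}
where $\varphi$ is arithmetical and parameter-free, and $w\in N$.
\end{topic}

\begin{definition}
A {\em $\Lambda$-system} $(N,\sigma_1,\dots,\sigma_4)$ is a model together
with four actions of $\Lambda$; no relation between the actions is required.
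An {\em extension} of it is a $\Lambda$-system whose model is an elementary
extension of $N$ and whose actions extend the given ones.

The system is {\em separated} if, whenever a $\sigma_2$-set is disjoint from
a $\sigma_3$-set, some definable subset of $N$ contains the first and is
disjoint from the second.
\end{definition}

This is an existential version of the interpolative structures of Alex
Kruckman, Chieu-Minh Tran and Erik Walsberg~\cite{ktw}. Systems will be
assembled from single actions as follows.

\begin{lemma}
\label{lem:glue}
Let $\pi(\bar x)$ be a complete type over a model $N$. For $i=1,\dots,4$ let
$N_i\succcurlyeq N$ carry an action $\sigma_i$ of a group $\Lambda$, and let
$\bar c_i$ in $N_i$ realize the restriction of $\pi$ to a subtuple $\bar x_i$
of $\bar x$, possibly empty. Then there is a $\Lambda$-system
$(N',\sigma'_1,\dots,\sigma'_4)$ with $N'\succcurlyeq N$, and a realization
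of $\pi$ in $N'$, whose $\bar x_i$-part satisfies in $(N',\sigma'_i)$ the same
formulas over $N$ as $\bar c_i$ does in $(N_i,\sigma_i)$, for every $i$.
\end{lemma}
\begin{proof}
By compactness, $\bar c_i$ extends to a realization of $\pi$ in an elementary
extension of $(N_i,\sigma_i)$. Consider the theories of these four structures,
with constants for $N$ and $\bar x$. Any two of their languages intersect in
the arithmetical language with these constants, and there all four theories
coincide with the complete theory $\pi$. Their union is consistent by
Robinson's joint consistency theorem, applied three times.
\end{proof}

\begin{theorem}
\label{th:sep}
Let $\Lambda$ be a finitely generated group with solvable word problem. There
is a recursive set $\Sep(\Lambda)$ of first-order sentences such that
\begin{itemize}
\item[(a)] every $\Lambda$-system satisfying $\Sep(\Lambda)$ is separated, and
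\item[(b)] every $\Lambda$-system has an extension satisfying $\Sep(\Lambda)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $S_n(d,y)$ be the usual universal $\Sigma_n$ formula, see~\cite{ka}. For
every $n\geq 1$, all $\gamma_1,\dots,\gamma_k\in\Lambda$ and all parameter-free
$\Sigma_n$ formulas $\varphi_2$, $\varphi_3$ in $k+1$ variables, put
\begin{displaymath}
A_i(w)=\{(x)_0\mid
\varphi_i(\sigma_i(\gamma_1)x,\dots,\sigma_i(\gamma_k)x,w)\}
\qquad(i=2,3)
\end{displaymath}
and let $\Sep(\Lambda)$ contain the following sentence:
\begin{itemize}
\item[] for every $w$ with $A_2(w)\cap A_3(w)=\emptyset$ there is $d$ such
that $\{y\mid S_{n+2}(d,y)\}$ contains $A_2(w)$ and is disjoint from $A_3(w)$.
\end{itemize}
Then (a) follows from~\eqref{eq:normal}.

We prove~(b). The union of a chain of extensions is an extension. Therefore
every system has an extension $(N,\sigma_1,\dots,\sigma_4)$ which is
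{\em existentially closed}: every arithmetical condition over $N$ on finitely
many terms $\sigma_i(\gamma)x$, in any number of unknowns, which has a
solution in an extension has a solution in $N$. We show that such a system
satisfies the sentence above. Fix $w\in N$ with $A_2(w)\cap A_3(w)=\emptyset$.

\medskip
(1) {\em Arbitrarily large elements of $N$ are fixed by all four actions.}
By a theorem of Haim Gaifman~\cite{g}, every completion of $\PA$ has an
unbounded definable type. Thus $N$ has an elementary extension generated by
$N$ and an element $c>N$ such that, for every parameter-free formula $\chi$,
the set $\{v\in N\mid\chi(c,v)\}$ is definable in $N$ without parameters.
Every automorphism of $N$ extends uniquely to an automorphism of this model
fixing $c$, so the four actions extend. As $\Lambda$ is finitely generated,
the claim follows from existential closedness.

\medskip
(2) {\em A separating formula of uncontrolled complexity.}
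Take variables $x_\delta$, $\delta\in\Lambda$; the one indexed by the identity
is written $x_{\mathbf 1}$. For $i=2,3$ let $\Delta_i$ consist of the formula
$\varphi_i(x_{\gamma_1},\dots,x_{\gamma_k},w)$ and all the formulas
\begin{equation}
\label{eq:inv}
\chi(x_{\delta_1},\dots,x_{\delta_l},v)\leftrightarrow
\chi(x_{\gamma\delta_1},\dots,x_{\gamma\delta_l},\sigma_i(\gamma)v)
\end{equation}
where $\chi$ is arithmetical and parameter-free, $v\in N$ and
$\gamma,\delta_1,\dots,\delta_l\in\Lambda$. These are arithmetical formulas
with parameters in $N$. Given a realization of $\Delta_i$, the action
$\sigma_i$ extends to the Skolem hull of $N$ and that realization by
$\sigma_i(\gamma)x_\delta=x_{\gamma\delta}$. In this hull the element
$(x_{\mathbf 1})_0$ belongs to $A_i(w)$.

Let $P_i$ be the set of the types over $N$ of all elements $(x_{\mathbf 1})_0$
arising from realizations of $\Delta_i$. It is closed in the Stone space. If
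$P_2$ and $P_3$ had a common point, then Lemma~\ref{lem:glue}, with
$N_1=N_4=N$, would give an extension in which $A_2(w)$ meets $A_3(w)$. This is
excluded by existential closedness. So some formula $\psi(y,u)$, $u\in N$,
belongs to all types of $P_2$ and to no type of $P_3$. By compactness, there
are finite sets $\Delta_i^0\subseteq\Delta_i$ such that $N$ satisfies
\begin{equation}
\label{eq:proof}
\forall\bar x\;\Bigl[
\Bigl(\bigwedge\Delta_2^0\to\psi((x_{\mathbf 1})_0,u)\Bigr)\wedge
\Bigl(\bigwedge\Delta_3^0\to\neg\psi((x_{\mathbf 1})_0,u)\Bigr)\Bigr].
\end{equation}

\medskip
(3) {\em A tree of controlled complexity.}
Put $\chi_0=\psi$, and let $\chi_1,\dots,\chi_r$ be the formulas $\chi$ of
those instances of~\eqref{eq:inv} which occur in~\eqref{eq:proof}. With
$\langle\cdots\rangle$ denoting iterated pairing, the set
\begin{displaymath}
R=\{\langle t,\bar y\rangle\mid t\leq r,\ N\models\chi_t(\bar y)\}
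\end{displaymath}
is definable without parameters. In~\eqref{eq:proof} replace each of these
occurrences of $\chi_t(\bar y)$ by $\langle t,\bar y\rangle\in R$. We obtain
a true statement
\begin{displaymath}
\forall\bar x\;\beta(\bar x,\bar v_0,R),
\end{displaymath}
where $\bar v_0$ lists all the parameters, namely $w$, $u$, and the elements
$v$ and $\sigma_i(\gamma)v$. Here $\beta$ is a Boolean combination of
$\varphi_2$, $\varphi_3$ and finitely many membership queries to $R$.

By~(1), choose $c$ above all entries of $\bar v_0$ and fixed by the actions.
The bounded set
\begin{displaymath}
E=\{\bar v<c\mid N\models\forall\bar x\;\beta(\bar x,\bar v,R)\}
\end{displaymath}
contains $\bar v_0$. Its least code $e$ is definable from $c$ alone, so
$e$ is fixed by the actions too.

Working in $N$, let $\mathcal T$ consist of all binary strings $s$, viewed as
subsets of $[0,|s|)$, with the following property:
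\begin{itemize}
\item[] $\beta(\bar x,\bar v,s)$ holds for all $\bar v\in E$ and all
$\bar x<|s|$ for which all the numbers queried are less than $|s|$.
\end{itemize}
This is a tree. It contains strings of all lengths, namely the initial
segments of the characteristic function of $R$. Its definition has $e$ as the
only parameter, and applies bounded quantifiers to a Boolean combination of
$\Sigma_n$ formulas. By the collection scheme of $\PA$, the tree $\mathcal T$
is therefore $\Delta_{n+1}$, whatever the complexity of $R$ may be.

\medskip
(4) {\em The leftmost branch separates.}
Call $s$ {\em extendible} if it has extensions in $\mathcal T$ of all lengths
$\geq|s|$. This is a $\Pi_{n+1}$ property. The empty string is extendible, and
every extendible string has an extendible immediate successor. By induction
in $N$, there is a lexicographically least extendible string of each length,
and these strings extend one another. Their union is the characteristic
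function of a set $R'$ which is $\Sigma_{n+2}$-definable from $e$. Hence $R'$
is invariant under $\sigma_2$ and $\sigma_3$. Since $R'$ is a branch of
$\mathcal T$ and $\bar v_0\in E$, we have
\begin{equation}
\label{eq:low}
N\models\forall\bar x\;\beta(\bar x,\bar v_0,R').
\end{equation}

Consider the $\Sigma_{n+2}$ set $D=\{y\mid\langle 0,y,u\rangle\in R'\}$. Let
$y\in A_i(w)$, with a witness $x$, and put $x_\delta=\sigma_i(\delta)x$. Then
$\varphi_i(x_{\gamma_1},\dots,x_{\gamma_k},w)$ holds. So do all the equivalences
\begin{displaymath}
\langle t,x_{\delta_1},\dots,x_{\delta_l},v\rangle\in R'\leftrightarrow
\langle t,x_{\gamma\delta_1},\dots,x_{\gamma\delta_l},
\sigma_i(\gamma)v\rangle\in R',
\end{displaymath}
because $\sigma_i(\gamma)$ maps the first code to the second. Thus
\eqref{eq:low} gives $y\in D$ if $i=2$, and $y\notin D$ if $i=3$.
\end{proof}

\begin{remark}
The leftmost branch is the familiar device behind the arithmetized
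completeness theorem. The point of using it here is that the complexity of
$D$ depends only on $\varphi_2$ and $\varphi_3$, and not on $w$. This is what
makes separation expressible by first-order sentences.
\end{remark}

\section{All Equations Can Be Solved at Once}
\label{sec:eq}

We want to write automorphisms as products of four factors, one from each
action of a system. The general plan, to move a point to an independent
position from both ends and let the two paths meet, is that of Katrin Tent
and Martin Ziegler~\cite{tz}. However, we have no stationary independence
relation at our disposal. Moreover, we must solve many equations
simultaneously while keeping the relations of the acting group. Separation
is what makes the paths meet.

\begin{notation}
Let $\Gamma$ be the free group on two generators. Fix a left-invariant linear
order on $\Gamma$ and a commutator $\tau>1$. In $\Gamma^m$ we denote by
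$\tau_j$, $j<m$, the element with $\tau$ in the $j$-th coordinate and $1$
elsewhere. We order $\Gamma^m$ lexicographically, starting from the last
coordinate, so that $1<\tau_0<\dots<\tau_{m-1}$.

In a $\Lambda$-system we put, for $\lambda\in\Lambda$,
\begin{displaymath}
\widehat\lambda=
\sigma_4(\lambda)^{-1}\sigma_3(\lambda)^{-1}\sigma_2(\lambda)\sigma_1(\lambda).
\end{displaymath}
A $(\Lambda\times\Gamma^m)$-system {\em prolongs} a $\Lambda$-system on $N$ if
it is an extension of it as a $\Lambda$-system, and $\Gamma^m$ fixes $N$
pointwise in all four actions.
\end{notation}

\begin{topic}{Products of Ultrafilters.}
Let $p_1,\dots,p_k$ be ultrafilters on the underlying set of a structure
$\mathcal N$, in any language. Write $\forall^p x$ for ``for all $x$ in some
member of $p$''. We denote by $p_1\otimes\dots\otimes p_k$ the complete type
over $\mathcal N$ consisting of all formulas $\theta$ with
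\begin{displaymath}
\forall^{p_k}x_k\cdots\forall^{p_1}x_1\quad
\mathcal N\models\theta(x_1,\dots,x_k).
\end{displaymath}
Note that the first variable has the innermost quantifier. If $(c_1,\dots,c_k)$
realizes this type, then every subtuple realizes the corresponding subproduct.
For definable functions $F_1,\dots,F_k$ of $\mathcal N$, the tuple
$(F_1c_1,\dots,F_kc_k)$ realizes the product of the image ultrafilters
$F_ip_i$.
\end{topic}

New automorphisms come from the theorem of Andrzej Ehrenfeucht and Andrzej
Mostowski~\cite{em}, in the following form.

\begin{lemma}
\label{lem:em}
Let $\Theta(x_1,\dots,x_k)$ be a set of formulas over a structure $\mathcal N$.
Suppose that for every finite $\Theta_0\subseteq\Theta$ there are arbitrarily
long finite sequences in $\mathcal N$ all of whose $k$-term subsequences satisfy
$\Theta_0$. Then every left-ordered group acts on some elementary extension of
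$\mathcal N$, fixing $\mathcal N$ pointwise, in such a way that for some
element $z$ the tuple $(\gamma_1z,\dots,\gamma_kz)$ satisfies $\Theta$ whenever
$\gamma_1<\dots<\gamma_k$.
\end{lemma}
\begin{proof}
Expand $\mathcal N$ by constants for all its elements and by Skolem functions.
By Ramsey's theorem and compactness, an elementary extension contains an
indiscernible sequence $(z_\gamma)$, indexed by the given group, whose $k$-term
subsequences satisfy $\Theta$. Left translations of the indices induce an
action on the Skolem hull of the sequence. Put $z=z_1$.
\end{proof}

\begin{lemma}
\label{lem:shift}
Let $\sigma$ be an action on a model $N$. For $j<m$ let $p_j$ and $r_j$ be
ultrafilters on $N$ such that every $\sigma$-set in $p_j$ lies in $r_j$. Then
$\Gamma^m$ acts on some elementary extension of $(N,\sigma)$, fixing $N$
pointwise, in such a way that some tuple
\begin{displaymath}
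(u_0,\tau_0u_0,\dots,u_{m-1},\tau_{m-1}u_{m-1})
\end{displaymath}
satisfies all existential formulas of
$p_0\otimes r_0\otimes\dots\otimes p_{m-1}\otimes r_{m-1}$.
\end{lemma}
\begin{proof}
Put $\pi_j=p_j\otimes r_j\otimes\dots\otimes p_{m-1}\otimes r_{m-1}$. By
downward induction on $j\leq m$ we construct an elementary extension
$\mathcal N_j$ of $(N,\sigma)$, an action on it of the factors $j,\dots,m-1$ of
$\Gamma^m$ fixing $N$, and a tuple
\begin{displaymath}
\bar w_j=(u_j,\tau_ju_j,\dots,u_{m-1},\tau_{m-1}u_{m-1})
\end{displaymath}
satisfying all existential formulas of $\pi_j$. We start with
$\mathcal N_m=(N,\sigma)$ and the empty tuple.

Suppose that $\mathcal N_{j+1}$ and $\bar w_{j+1}$ are given, and let
$\theta(x,z,\bar w)$ be an existential formula of $\pi_j$. For fixed $z$ and
$\bar w$ in $N$ the set $\{x\mid\theta(x,z,\bar w)\}$ is a $\sigma$-set. So the
innermost quantifier $\forall^{p_j}x$ can be replaced by $\forall^{r_j}x$, which
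means that $\theta$ belongs to $r_j\otimes r_j\otimes\pi_{j+1}$. A realization
of $r_j\otimes\dots\otimes r_j\otimes\pi_{j+1}$ now shows that, for every $k$,
the formula
\begin{displaymath}
\exists z_1\dots z_k\bigwedge_{l<l'}\theta(z_l,z_{l'},\bar w)
\end{displaymath}
belongs to $\pi_{j+1}$. It is existential, hence it holds of $\bar w_{j+1}$.

Let $\Theta(x,z)$ be the set of all these formulas $\theta(x,z,\bar w_{j+1})$.
It is closed under conjunction, so we have verified the hypothesis of
Lemma~\ref{lem:em}. Apply that lemma to the group $\Gamma$ and to the structure
$\mathcal N_{j+1}$ expanded by function symbols for the action already
constructed. We obtain $\mathcal N_j$ together with an action of the $j$-th
factor. It commutes with $\sigma$ and with the later factors, since these are
part of the structure. As $1<\tau$, the element $u_j=z$ has the required
property.
\end{proof}

\begin{theorem}
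\label{th:solve}
Let $(N,\sigma_1,\dots,\sigma_4)$ be a separated $\Lambda$-system and let
$\lambda_0,\dots,\lambda_{m-1}\in\Lambda$. Let $b,b_0,\dots,b_{m-1}$ be elements
of an elementary extension of $N$ such that $\widehat{\lambda_j}$ maps
$\tp(b/N)$ to $\tp(b_j/N)$ for every $j$. Then the system is prolonged by a
$(\Lambda\times\Gamma^m)$-system containing a realization
$(b',b'_0,\dots,b'_{m-1})$ of $\tp(b,b_0,\dots,b_{m-1}/N)$ with
\begin{displaymath}
\widehat{\lambda_j\tau_j}\,(b')=b'_j\quad\mbox{for all $j<m$.}
\end{displaymath}
\end{theorem}
\begin{proof}
Write $a_{ij}=\sigma_i(\lambda_j)$. Code the tuple $(b,b_0,\dots,b_{m-1})$ by
one element, and let $U$ be an ultrafilter on $N$ containing all the sets
defined by formulas of the type of this element over $N$. Put
\begin{displaymath}
F_j(x)=a_{1j}\bigl((x)_0\bigr),\quad F'_j(x)=a_{4j}\bigl((x)_{j+1}\bigr),\quad
p_j=F_jU,\quad q_j=F'_jU.
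\end{displaymath}

(1) {\em The meeting points.}
The definable members of the ultrafilter $a_{2j}p_j$ form the type
$a_{2j}a_{1j}\tp(b/N)$, and those of $a_{3j}q_j$ form the type
$a_{3j}a_{4j}\tp(b_j/N)$. By hypothesis, these types are equal. Since the system
is separated, every $\sigma_2$-set in $a_{2j}p_j$ therefore meets every
$\sigma_3$-set in $a_{3j}q_j$. Each of the two families is closed under finite
intersections, so some ultrafilter $r_j$ contains both.

In an elementary extension of the structure $(N,\sigma_1,\dots,\sigma_4)$ let
\begin{displaymath}
(B,B_0,z_0,\dots,B_{m-1},z_{m-1})
\quad\mbox{realize}\quad
U\otimes U\otimes r_0\otimes\dots\otimes U\otimes r_{m-1}.
\end{displaymath}
Put $s_j=F_j(B_j)$ and $t_j=F'_j(B_j)$, and let $\pi$ be the arithmetical type
of $(B,\bar s,\bar t,\bar z)$ over $N$. We shall extend the four actions
separately, so that $\lambda_j\tau_j$ acts on a realization of $\pi$ as follows:
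\begin{equation}
\label{eq:path}
(B)_0\stackrel{\sigma_1}{\longmapsto}s_j\stackrel{\sigma_2}{\longmapsto}z_j
\qquad\mbox{and}\qquad
(B)_{j+1}\stackrel{\sigma_4}{\longmapsto}t_j\stackrel{\sigma_3}{\longmapsto}z_j.
\end{equation}
Observe that an action of $\Gamma^m$ on an elementary extension of
$(N,\sigma_i)$ commutes with $\sigma_i$, and thus yields an action of
$\Lambda\times\Gamma^m$ on the underlying model.

\medskip
(2) {\em The outer factors.}
Let $\Theta$ be the type $U\otimes\dots\otimes U$, with $m+1$ factors, over
$(N,\sigma_1)$. It is realized by $(B,B_0,\dots,B_{m-1})$, and longer products
show that it satisfies the hypothesis of Lemma~\ref{lem:em}. That lemma,
applied to $\Gamma^m$, gives an element $B'$ such that
$(B',\tau_0B',\dots,\tau_{m-1}B')$ realizes $\Theta$. Consequently, $B'$ together
with the elements $\lambda_j\tau_j\cdot(B')_0$, $j<m$, has the same arithmetical
type over $N$ as $(B,\bar s)$.

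The same argument for $\sigma_4$ gives an element $B''$ which, together with
the elements $\lambda_j\tau_j\cdot(B'')_{j+1}$, has the arithmetical type of
$(B,\bar t)$.

\medskip
(3) {\em The inner factors.}
Every $\sigma_2$-set in $p_j$ lies in $a_{2j}^{-1}r_j$, because its image under
$a_{2j}$ is a $\sigma_2$-set in $a_{2j}p_j$. Further, the pairs
$(s_j,a_{2j}^{-1}z_j)$, $j<m$, written one after another, realize
\begin{displaymath}
p_0\otimes a_{20}^{-1}r_0\otimes\dots\otimes
p_{m-1}\otimes a_{2,m-1}^{-1}r_{m-1}.
\end{displaymath}
Lemma~\ref{lem:shift} gives a tuple $(u_j,\tau_ju_j)_{j<m}$ satisfying all
existential formulas of this type over $(N,\sigma_2)$. Among them are all the
true arithmetical statements about $(\bar s,\bar z)$, expressed by means of
the function symbols $a_{2j}$. Hence $(u_j,\lambda_j\tau_j\cdot u_j)_{j<m}$ has
the same arithmetical type over $N$ as $(s_j,z_j)_{j<m}$.

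The same argument, with $q_j$ in place of $p_j$, applies to $\sigma_3$ and
$(t_j,z_j)_{j<m}$.

\medskip
(4) Lemma~\ref{lem:glue} now yields a $(\Lambda\times\Gamma^m)$-system
prolonging the given one, and a realization of $\pi$ in it for
which~\eqref{eq:path} holds. Take $b'=(B)_0$ and $b'_j=(B)_{j+1}$ in this
realization.
\end{proof}

\section{All Subgroups of Small Index are Open}
\label{sec:main}

\begin{theorem}
\label{th:main}
Every countable recursively saturated model of $\PA$ has the small index
property.
\end{theorem}

\begin{remarkNoNumber}
The proof gives more: {\em for every large chain $(W_n)$ in $G$, one of the
sets $W_n^{64}$ is a neighbourhood of the identity.} In particular, $G$ has the
Steinhaus property of Christian Rosendal and S{\l}awomir Solecki~\cite{rs}.
\end{remarkNoNumber}

We first bring the systems of the preceding sections into $M$. The ultrafilters
and existentially closed systems used there need not be coded in $M$. They
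serve only to prove that certain coded theories are consistent.

\begin{topic}{Small Submodels.}
\label{top:small}
Let $\X$ be the standard system of $M$, i.e., the countable family of all
subsets of $\omega$ coded in $M$. Sets of formulas are identified with sets of
G\"{o}del numbers. We use the following classical facts; see~\cite{ka}
or~\cite{ks2}.
\begin{itemize}
\item[(a)] $\X$ is a Scott set. Thus it contains every set recursive in
finitely many of its members. Moreover, every consistent theory in $\X$, in a
recursive language, has a model $\{d_n\mid n\in\omega\}$ whose complete diagram
belongs to $\X$.
\item[(b)] The type over $\emptyset$ of every finite tuple of $M$ belongs to
$\X$. Every finitely satisfiable set of formulas in $\X$, with finitely many
variables and finitely many parameters from $M$, is realized in $M$.
\item[(c)] Finite tuples of $M$ with the same type over $\emptyset$ lie in the
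same orbit of $G$.
\end{itemize}
A submodel $N\preccurlyeq M$ is {\em small} if $N=\{(a)_n\mid n\in\omega\}$ for
some $a\in M$. For example, the Skolem hull of $\emptyset$ is small by~(b). The
pointwise stabilizer $G_{(N)}$ of a small submodel contains $G_a$, so it is
open. A sequence $(f_k)$ of maps $N\to N$ is {\em coded} if, for some such $a$,
the set $\{(k,n,n')\mid f_k((a)_n)=(a)_{n'}\}$ belongs to $\X$.
\end{topic}

\begin{lemma}
\label{lem:extend}
Every coded automorphism $f$ of a small submodel $N$ extends to an automorphism
of $M$.
\end{lemma}
\begin{proof}
With $a$ as above, consider the formulas in $x$ and $y$ stating that
$(x)_n=(a)_n$ for all $n$, that $(y)_n=(a)_{n'}$ whenever $f((a)_n)=(a)_{n'}$,
and that $x$ and $y$ have the same type over $\emptyset$. They form a set in
$\X$. Any finitely many of them are satisfied by the least code of a long
enough sequence $((a)_n)_{n<k}$ and the least code of its image under $f$.
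So they are all satisfied by some $x,y\in M$. An automorphism taking $x$ to $y$
extends $f$.
\end{proof}

\begin{definition}
Put $D_m=\{(j,s)\mid j\leq s<m\}$ and $\Lambda_m=\Gamma^{D_m}$. Splitting off
the column $s=m$, we have
\begin{displaymath}
\Lambda_{m+1}=\Lambda_m\times\Gamma^{m+1}.
\end{displaymath}
Let $\lambda_j^m\in\Lambda_m$ have the value $\tau$ at all points $(j,s)$ of the
$j$-th row, and $1$ elsewhere. Thus $\lambda_m^m=1$, and
$\lambda_j^{m+1}=\lambda_j^m\tau_j$ for $j\leq m$.

A {\em condition of rank $m$} is a separated $\Lambda_m$-system $\cp$ on a small
submodel $N_\cp$ of $M$, such that the family of all the maps
$\sigma_i(\gamma)$ is coded. A {\em successor} of $\cp$ is a condition of rank
$m+1$ which prolongs $\cp$. We put
\begin{displaymath}
[\cp]=\{(h_0,\dots,h_{m-1})\in G^m\mid
\mbox{$h_j$ extends $\widehat{\lambda_j^m}$ for all $j<m$}\}.
\end{displaymath}
\end{definition}

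There are only countably many conditions, and every small submodel is a
condition of rank $0$. The set $[\cp]$ is open, and it is nonempty by
Lemma~\ref{lem:extend}. For a successor $\cq$ of $\cp$ we have
$[\cq]\subseteq[\cp]\times G_{(N_\cp)}$.

\begin{lemma}
\label{lem:dense}
Let $\cp$ be a condition and $c\in M$. The union of the sets $[\cq]$, where
$\cq$ ranges over the successors of $\cp$ with $c\in N_\cq$, is dense in
$[\cp]\times G_{(N_\cp)}$.
\end{lemma}
\begin{proof}
Let $\cp$ have rank $m$, and let its actions be coded with respect to
$N=N_\cp=\{(a)_n\mid n\in\omega\}$. Take
$(h_0,\dots,h_m)\in[\cp]\times G_{(N)}$ and a finite subset of $M$ containing
$c$. Let $b$ code this subset, and put $b_j=h_jb$. Since the sets $[\cq]$ are
nonempty, it suffices to find a successor $\cq$ with $b\in N_\cq$ in which
\begin{equation}
\label{eq:goal}
\widehat{\lambda_j^{m+1}}(b)=b_j\quad\mbox{for all $j\leq m$.}
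\end{equation}

Take the language of $\Lambda_{m+1}$-systems, with constants for the elements
$(a)_n$, $b$ and $b_j$. Let $\Delta$ be the theory consisting of
\begin{itemize}
\item[(i)] all arithmetical sentences about these constants true in $M$,
\item[(ii)] the axioms of a $\Lambda_{m+1}$-system which prolongs $\cp$,
\item[(iii)] the equations~\eqref{eq:goal}, and
\item[(iv)] $\Sep(\Lambda_{m+1})$.
\end{itemize}
Each $h_j$, including $h_m$, extends $\widehat{\lambda_j^m}$. So this map takes
$\tp(b/N)$ to $\tp(b_j/N)$, and (i)--(iii) hold in some system by
Theorem~\ref{th:solve}. By Theorem~\ref{th:sep}(b), an extension of that system
satisfies all of $\Delta$.

The theory $\Delta$ is recursive in the type of $(a,b,b_0,\dots,b_m)$ and the
set coding the actions of $\cp$. Hence $\Delta\in\X$, and $\Delta$ has a model
$\mathcal D=\{d_n\mid n\in\omega\}$ whose complete diagram belongs to $\X$.

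Consider all formulas $\varphi((x)_0,\dots,(x)_k,\bar c)$, where $\varphi$ is
arithmetical, $\bar c$ is a tuple of our constants, and
$\mathcal D\models\varphi(d_0,\dots,d_k,\bar c)$. Written with the parameters
$a,b,b_0,\dots,b_m$, they form a set in $\X$. This set is finitely satisfiable
in $M$ by~(i), so some $a'\in M$ realizes it. The map $d_n\mapsto(a')_n$ embeds
the arithmetical reduct of $\mathcal D$ elementarily into $M$, and sends each
constant to the element it names. Transport the actions along this map. They
become coded actions on a small submodel, and the resulting system is separated
by Theorem~\ref{th:sep}(a). This is the required successor.
\end{proof}

Put $K=\Gamma^\omega$ and $\kappa=(\tau,\tau,\dots)\in K$; note that $\kappa$ is
a commutator. A subset of $G$ is {\em everywhere non-meagre} if its intersection
with every nonempty open set is non-meagre. The way of choosing generic tuples
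in the next proof goes back to Wilfrid Hodges, Ian Hodkinson, Daniel Lascar and
Saharon Shelah~\cite{hhls}.

\begin{proposition}
\label{prop:factor}
Given everywhere non-meagre sets $P_j\subseteq G$, $j\in\omega$, there are
homomorphisms $\rho_1,\dots,\rho_4:K^\omega\to G$ such that
\begin{displaymath}
\rho_4(\kappa_{\{j\}})^{-1}\rho_3(\kappa_{\{j\}})^{-1}
\rho_2(\kappa_{\{j\}})\,\rho_1(\kappa_{\{j\}})\in P_j
\quad\mbox{for all $j$.}
\end{displaymath}
\end{proposition}
\begin{proof}
(1) Enumerate $M=\{c_m\mid m\in\omega\}$. For a condition $\cp$ of rank $m$ let
$O(\cp)$ be the union in Lemma~\ref{lem:dense} for $c=c_m$. The set
$([\cp]\times G_{(N_\cp)})\setminus O(\cp)$ is nowhere dense. Removing these
countably many sets from $G^{m+1}$, we obtain a comeagre set $C_{m+1}$. Put
$C_0=G^0$.

Call $\bar h\in G^m$ {\em generic} if $\bar h\in C_m$ and, for every $k>m$, the
set $\{\bar g\mid(\bar h,\bar g)\in C_k\}$ is comeagre in $G^{k-m}$. The empty
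tuple is generic. If $\bar h$ is generic, then so is $(\bar h,h)$ for all $h$ in
a comeagre set, by the Kuratowski--Ulam theorem~\cite{ke}.

\medskip
(2) We choose conditions $\cp_m$ of rank $m$, each a successor of the preceding
one, and elements $h_j\in P_j$, such that $(h_0,\dots,h_{m-1})$ is generic and
lies in $[\cp_m]$. Let $\cp_0$ be arbitrary. Given $\cp_m$, the set
$P_m\cap G_{(N_{\cp_m})}$ is non-meagre, so it has an element $h_m$ for which
$(h_0,\dots,h_m)$ is generic. This tuple lies both in $C_{m+1}$ and in
$[\cp_m]\times G_{(N_{\cp_m})}$, hence in $O(\cp_m)$. That is, it lies in
$[\cp_{m+1}]$ for a successor $\cp_{m+1}$ whose model contains $c_m$.

\medskip
(3) The models $N_{\cp_m}$ form a chain with union $M$. View $x\in K^\omega$ as
the matrix $(j,s)\mapsto x(j)(s)$ of elements of $\Gamma$. Let $\rho_i(x)$ act on
$N_{\cp_m}$ as the restriction of this matrix to $D_m$ does in the $i$-th action
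of $\cp_m$. These maps are compatible, because $\cp_{m+1}$ prolongs $\cp_m$. So
we obtain homomorphisms $\rho_i:K^\omega\to G$.

The restriction of $\kappa_{\{j\}}$ to $D_m$ is $\lambda_j^m$. Hence the product
in the statement agrees with $h_j$ on $N_{\cp_m}$ for all $m>j$, and it is
therefore equal to $h_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and the Remark]
Let $(W_n)$ be a large chain. Suppose that all the sets
$P_j=G\setminus W_j^{32}$ are everywhere non-meagre, and take
$\rho_1,\dots,\rho_4$ from Proposition~\ref{prop:factor}. By
Proposition~\ref{prop:count}, for large $j$ all four elements
$\rho_i(\kappa_{\{j\}})$ lie in $W_j^8$. The product in
Proposition~\ref{prop:factor} then lies in $W_j^{32}$, a contradiction.

Thus some $W_j^{32}$ is comeagre in a nonempty open set $O$. For $g\in O^{-1}O$
the sets $W_j^{32}$ and $W_j^{32}g$ are both comeagre in the nonempty open set
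$O\cap Og$. They meet, which gives $g\in W_j^{64}$. So $W_j^{64}$ contains the
neighbourhood $O^{-1}O$ of the identity. For a subgroup $H$ of index less than
$2^{\aleph_0}$, take $W_n=H$ to conclude that $H$ is open.
\end{proof}

\begin{corollary}
Every homomorphism from $G$ to a separable topological group is continuous.
Every isomorphism between $G$ and the automorphism group of a countable
structure is a homeomorphism.
\end{corollary}

The first statement follows as in~\cite{rs}. Given a homomorphism $f$ and a
neighbourhood $V$ of the identity in its codomain, choose a symmetric open
neighbourhood $V_0$ with $V_0^{128}\subseteq V$. Countably many left translates
of $V_0$ cover the codomain, so countably many left translates of
$W=f^{-1}(V_0^2)$ cover $G$. Thus $f^{-1}(V)$ contains the neighbourhood
$W^{64}$. For the second statement, recall that a continuous isomorphism of
Polish groups has a continuous inverse.

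\begin{corollary}
Every proper normal subgroup of $G$ has index $2^{\aleph_0}$. In particular,
$G$ has no nontrivial countable quotient.
\end{corollary}

Indeed, a normal subgroup $H$ of smaller index contains some $G_a$, and hence
$G_{a'}$ for every $a'$ of the same type as $a$. Let $g\in G$. Consider the
formulas saying that $x$ has the type of $a$, and that $(x,a)$ and $(x,ga)$ have
the same type. They form a recursive set, which is finitely satisfiable in the
Skolem hull of $\emptyset$. For a realization $a'$ we get
$g\in G_{a'}G_a\subseteq H$ from~\ref{top:small}(c). Thus $H=G$.

\begin{corollary}
If $G$ is the union of a chain $H_0\subseteq H_1\subseteq\cdots$ of subgroups,
then one of them is open.
\end{corollary}

Indeed, such a chain is large.

\begin{remark}
In the last corollary ``open'' cannot be improved to ``equal to $G$''. Roman
Kossak and James Schmerl~\cite{ks1} proved that $G$ is the union of a countable
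chain of proper subgroups precisely when $M$ is not arithmetically saturated.
So arithmetic saturation is necessary for uncountable cofinality, whereas the
small index property holds without it.
\end{remark}

\end{document}
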